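\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\def\R{\mathbb R}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[The index of a Schwarzschild plane]{The index of a Schwarzschild plane, read off from the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why does a plane through the origin in the Riemannian Schwarzschild manifold have only one unstable direction? Montezuma proved that it does by comparing solutions of Riccati equations. We show that, after one change of variables, the bound is the Poincar\'e inequality of the round two-sphere.

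We also give short proofs of the two companion theorems, on the largest stable annulus in the plane and on the boundary length of free-boundary minimal surfaces.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns minimal surfaces that meet the horizon of the Riemannian Schwarzschild manifold at a right angle. Its main purpose is to give a very short proof of Montezuma's theorem \cite{Mon} on the Morse index of the basic example.

Fix a mass $m>0$, write $r=|x|$, and let $\delta$ be the Euclidean metric. The Schwarzschild manifold is
\begin{equation*}
M=\{x\in\R^3: r\geq m/2\},\qquad g=\Big(1+\frac{m}{2r}\Big)^4\delta,
\end{equation*}
and $\partial M$ is its horizon. The annulus $\Sigma_0=M\cap\{x_3=0\}$ is totally geodesic and orthogonal to $\partial M$. As in \cite{Mon}, we call $\Sigma_0$ and its images under rotations \emph{planes through the origin}. Their index is taken with respect to compactly supported variations that let the boundary slide along the horizon; see Definition \ref{def-index}.

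\begin{thm}[Montezuma]\label{thm-index}
Every plane through the origin has Morse index one.
\end{thm}

The radius at which the unstable direction appears is also known.

\begin{thm}[Montezuma]\label{thm-radius}
Let $R_*\approx 5.5\,m$ be the unique solution in $(m/2,\infty)$ of
\begin{equation*}
\log\sqrt{\frac{2R}{m}}=\frac{2R+m}{2R-m}.
\end{equation*}
The annulus $\Sigma_0(R)=\Sigma_0\cap\{r\leq R\}$, with its outer circle held fixed, is stable if and only if $R\leq R_*$.
\end{thm}

The original proof of Theorem \ref{thm-index} separates variables in the eigenvalue problem and turns each mode into a Riccati equation. It then counts the singularities of the solutions with the help of two explicit families of barriers. Barbosa and Moya \cite{BarMoy}, who treat generalized Schwarzschild metrics, remove the non-radial modes by an integration by parts, and they also go on to a Riccati analysis.

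The proof given here solves no differential equation, and it needs neither separation of variables nor eigenfunctions of the Jacobi operator. We map $\Sigma_0$ onto a unit hemisphere $S^2_+$, using the static potential $z=(2r-m)/(2r+m)$ as the height. The second variation of area $Q$ then satisfies
\begin{equation*}
2Q(u)\geq\int_{S^2_+}\big(|\nabla u|^2-2u^2\big).
\end{equation*}
The right-hand side is non-negative when $u$ has mean zero, so the index is at most one. A quadratic polynomial in $z$ shows that it is not zero.

Moving an index problem to the sphere is a classical device for minimal surfaces in $\R^3$, where the Gauss map is used; see Barbosa and do Carmo \cite{BardoC}, Fischer-Colbrie \cite{FC}, and Montiel and Ros \cite{MonRos}. Gauss maps that are not conformal appear in Inoue's index estimates for anisotropic minimal surfaces \cite{Ino}. Our map is of this kind (Remark \ref{rmk-flamm}). We know of no earlier use of it for Theorem \ref{thm-index}.

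The last result applies to all free-boundary minimal surfaces. It involves the density at infinity $\Theta(\Sigma)$, which compares the area growth of $\Sigma$ with that of $\Sigma_0$; see Definition \ref{def-density}.

\begin{thm}[Montezuma]\label{thm-length}
If a non-empty, properly embedded minimal surface $\Sigma\subset M$ is orthogonal to $\partial M$ along its boundary, then
\begin{equation*}
|\partial\Sigma|\leq 4\pi m\,\Theta(\Sigma).
\end{equation*}
Equality forces $\Sigma$ to be a plane through the origin, so that $\Theta(\Sigma)=1$.
\end{thm}

Interest in these surfaces goes back to the proof of the positive mass theorem by Schoen and Yau \cite{SchYau}, which rests on excluding certain stable minimal surfaces. Carlotto's rigidity theorem \cite{Car} belongs to this line of work and already implies that $\Sigma_0$ is unstable. Chodosh and Ketover \cite{ChoKet} proposed the study of unbounded free-boundary minimal surfaces in the Schwarzschild manifold. After \cite{Mon}, Barbosa and Espinar \cite{BarEsp} showed that the analogue of $\Sigma_0$ is stable in ambient dimensions $n\geq4$, and they extended Theorem \ref{thm-length} to those dimensions. None of these results is used below.

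\section{The index of a plane through the origin}

We first write the index form in cylindrical coordinates, then transfer it to the sphere, and finally prove Theorems \ref{thm-index} and \ref{thm-radius}. By symmetry it is enough to consider $\Sigma_0$.

\subsection{The index form}

In the coordinate $t=\log(2r/m)\in[0,\infty)$,
\begin{equation}\label{eq-metric}
g=h(t)^2\,(dt^2+g_{S^2}),\qquad h=r\Big(1+\frac{m}{2r}\Big)^2=2m\cosh^2\frac t2 .
\end{equation}
With a dot denoting $d/dt$, put
\begin{equation}\label{eq-z}
z=\frac{\dot h}{h}=\tanh\frac t2=\frac{2r-m}{2r+m},\qquad\text{so that}\qquad \dot z=\frac{1-z^2}{2}.
\end{equation}

The plane $\Sigma_0$ is totally geodesic because it is the fixed set of a reflection. The horizon is totally geodesic because $\dot h(0)=0$. Hence no second fundamental form appears in the second variation formula \cite[Section 2]{AmCaSh}. If $N$ is a unit normal of $\Sigma_0$, the second variation of area in the direction $uN$ is
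\begin{equation*}
Q(u)=\int_{\Sigma_0}\big(|\nabla u|_g^2-\Ric_g(N,N)\,u^2\big)\,dA_g .
\end{equation*}

\begin{defi}\label{def-index}
A function is \emph{admissible} on $\Sigma_0(R)$ if it is smooth there and vanishes on $\{r=R\}$. No condition is imposed on the horizon. The index of $\Sigma_0(R)$ is the largest dimension of a space of admissible functions on which $Q$ is negative definite, and $\Sigma_0(R)$ is \emph{stable} if this number is zero. The index of $\Sigma_0$ is the limit of the index of $\Sigma_0(R)$ as $R\to\infty$.
\end{defi}

Since $1+m/2r$ is harmonic in $\R^3\setminus\{0\}$, the metric $g$ has zero scalar curvature. The Gauss equation therefore gives $\Ric_g(N,N)=-K$, where $K$ is the curvature of the induced metric $h^2(dt^2+d\theta^2)$ on $\Sigma_0$. For such a metric, $-Kh^2=\frac{d^2}{dt^2}\log h=\dot z$. By conformal invariance of the Dirichlet integral,
\begin{equation}\label{eq-Q-cylinder}
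Q(u)=\iint\big(u_t^2+u_\theta^2-\dot z\,u^2\big)\,dt\,d\theta .
\end{equation}

\subsection{Reduction to the round sphere}

Take $z$ as the variable in place of $t$. Then $\Sigma_0(R)$ becomes the band $\{0\leq z\leq a\}$, where
\begin{equation*}
a=\frac{2R-m}{2R+m}\in(0,1).
\end{equation*}
Substituting $u_t=\dot z\,u_z$ and $dt=dz/\dot z$ in \eqref{eq-Q-cylinder}, and using \eqref{eq-z}, we get
\begin{equation}\label{eq-Q}
2Q(u)=\int_0^{2\pi}\!\!\int_0^a\Big((1-z^2)\,u_z^2+\frac{4\,u_\theta^2}{1-z^2}-2u^2\Big)\,dz\,d\theta .
\end{equation}

Now read $z$ and $\theta$ as height and longitude on the unit sphere $S^2$. The round metric is $(1-z^2)^{-1}dz^2+(1-z^2)\,d\theta^2$. Its area element is $dz\,d\theta$, and
\begin{equation}\label{eq-grad}
|\nabla u|^2_{S^2}=(1-z^2)\,u_z^2+\frac{u_\theta^2}{1-z^2}.
\end{equation}
The only fact we need about $S^2$ is that its first non-zero Laplace eigenvalue is $2$ \cite[Chapter II]{Cha}. In other words, every Lipschitz function $v$ on $S^2$ with $\int_{S^2}v=0$ satisfies
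\begin{equation}\label{eq-poincare}
\int_{S^2}|\nabla v|^2\geq 2\int_{S^2}v^2 .
\end{equation}

\subsection{Analysis on the sphere}

\begin{proof}[Proof of Theorem \ref{thm-index}]
Let $u$ be admissible, with $\iint u\,dz\,d\theta=0$. Extend it by zero to the upper hemisphere, and then evenly across the equator. This gives a Lipschitz function $v$ on $S^2$ with mean zero. By \eqref{eq-Q}, \eqref{eq-grad} and \eqref{eq-poincare},
\begin{equation*}
4Q(u)\geq\int_{S^2}\big(|\nabla v|^2-2v^2\big)\geq 0 .
\end{equation*}
Every two-dimensional space of admissible functions contains a non-zero $u$ of this kind. So $\Sigma_0(R)$ has index at most one, for every $R$.

On the other hand, $a^2-z^2$ is admissible, and \eqref{eq-Q} gives
\begin{equation*}
Q(a^2-z^2)=\pi\int_0^a\big(4z^2(1-z^2)-2(a^2-z^2)^2\big)\,dz=\frac{4\pi a^3}{15}\,(5-7a^2).
\end{equation*}
This is negative for all large $R$, since $a\to1$ as $R\to\infty$.
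\end{proof}

For the sharp radius we use the radial Jacobi field found in \cite{Mon}, together with the standard factorization by a positive solution (compare \cite{FCS}).

\begin{proof}[Proof of Theorem \ref{thm-radius}]
The functions $z$ and $w=1-z\artanh z$ solve Legendre's equation $((1-z^2)y')'+2y=0$. If $y(z)$ is any solution and $u=yv$, then
\begin{equation}\label{eq-factor}
(1-z^2)\,u_z^2-2u^2=(1-z^2)\,y^2v_z^2+\partial_z\big((1-z^2)\,yy'v^2\big).
\end{equation}
We have $w(0)=1$ and $w'(0)=0$. Also $w'<0$ on $(0,1)$, and $w\to-\infty$ as $z\to1$. So $w$ has exactly one zero $a_*$ in $(0,1)$, and this zero is simple. Since $\artanh a=\log\sqrt{2R/m}$, the equation $w(a)=0$ is the one that defines $R_*$.

Suppose $a\leq a_*$, and let $u$ be admissible. Then $v=u/w$ is smooth on the closed band, even when $a=a_*$. Integrate \eqref{eq-factor} with $y=w$. The boundary terms vanish because $w'=0$ at $z=0$ and $wv=0$ at $z=a$. By \eqref{eq-Q}, $Q(u)\geq0$.

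Suppose $a>a_*$. The solution $y=w-w(a)z/a$ is admissible, and \eqref{eq-factor} with $v=1$ gives
\begin{equation*}
Q(y)=-\pi\,y(0)\,y'(0)=\frac{\pi\,w(a)}{a}<0 .\qedhere
\end{equation*}
\end{proof}

\begin{rmk}\label{rmk-flamm}
The substitution has a geometric meaning. The plane $\Sigma_0$ is isometric to half of Flamm's paraboloid \cite{Fla}, a surface of revolution in $\R^3$ whose unit normal has vertical component $z$. Up to a rotation, our map is its Gauss map. It stretches the two principal directions in the ratio $1:2$, which costs at most a factor $2$ in the Dirichlet integral. We can afford this because the potential in $Q$ is $-K$, whereas for a minimal surface in $\R^3$ it is $-2K$.
\end{rmk}

\begin{rmk}
Even \eqref{eq-poincare} can be traded for Wirtinger's inequality on the circle. Let $\bar u(z)$ be the average of $u$ over $\theta$. Then $Q(u)=Q(\bar u)+Q(u-\bar u)$, and the last term is non-negative by \eqref{eq-Q} and Wirtinger's inequality. If $\bar u(0)=0$, then $\bar u=zv$ with $v$ smooth, and \eqref{eq-factor} with $y=z$ gives $Q(\bar u)\geq0$. Thus $Q\geq0$ on a second hyperplane. This variant is closer to the index computations for catenoids by Devyver \cite{Dev}, Tran \cite{Tran}, and Mazet and Mendes \cite{MazMen}, which also exploit stability with fixed boundary.
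\end{rmk}

\section{A subharmonic function and the boundary length}

In this section $\Sigma$ is as in Theorem \ref{thm-length}. We test the first variation of area with a multiple of the radial field, as in \cite{Mon}; compare also Brendle \cite{Bre}. The difference is in the cut-off, which we choose so that the area itself appears. No asymptotic comparison of weighted and unweighted areas is then needed.

The closed tubular neighborhoods of the horizon are the sets $\{t\leq T\}$. Put
\begin{equation*}
A(T)=\area(\Sigma_0\cap\{t\leq T\})=2\pi\int_0^Th^2\,dt .
\end{equation*}

\begin{defi}\label{def-density}
The density at infinity of $\Sigma$ is
\begin{equation*}
\Theta(\Sigma)=\liminf_{T\to\infty}\frac{\area(\Sigma\cap\{t\leq T\})}{A(T)}\in[0,\infty].
\end{equation*}
This agrees with the definition in \cite{Mon}, where the limit is assumed to exist.
\end{defi}

Write $\nabla^\Sigma t$ and $\nabla^\perp t$ for the parts of the $g$-gradient of $t$ that are tangent and normal to $\Sigma$.

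\begin{prop}\label{prop-area}
For $T>0$, let $\psi_T=\max\{1-A(t)/A(T),\,0\}$. Then
\begin{equation}\label{eq-area}
\frac{\area(\Sigma\cap\{t\leq T\})}{A(T)}\geq\frac{|\partial\Sigma|}{4\pi m}+\frac1\pi\int_\Sigma\psi_T\,z\,|\nabla^\perp t|^2 .
\end{equation}
\end{prop}

\begin{proof}
The function $t$ has zero Hessian in the product metric $dt^2+g_{S^2}$. By \eqref{eq-metric} and the conformal change formula,
\begin{equation*}
\Hess_g t=z\,(h^{-2}g-2\,dt^2).
\end{equation*}
Take the trace over $\Sigma$. Since $\Sigma$ is minimal and $|\nabla t|=1/h$, we find
\begin{equation*}
\Delta_\Sigma t=2z\,\big(h^{-2}-|\nabla^\Sigma t|^2\big)=2z\,|\nabla^\perp t|^2 .
\end{equation*}
The function $\psi_T$ is Lipschitz, and it has compact support in $\Sigma$ by properness. Along $\partial\Sigma$ we have $\psi_T=1$, and by orthogonality the outward conormal derivative of $t$ is $-1/h(0)=-1/(2m)$. Green's formula gives
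\begin{equation*}
\int_\Sigma\psi_T\,\Delta_\Sigma t=\frac{2\pi}{A(T)}\int_{\Sigma\cap\{t<T\}}h^2|\nabla^\Sigma t|^2-\frac{|\partial\Sigma|}{2m}.
\end{equation*}
Divide by $2\pi$ and use $h^2|\nabla^\Sigma t|^2\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-length}]
As $T\to\infty$, the functions $\psi_T$ increase to $1$. By \eqref{eq-area} and monotone convergence,
\begin{equation*}
\Theta(\Sigma)\geq\frac{|\partial\Sigma|}{4\pi m}+\frac1\pi\int_\Sigma z\,|\nabla^\perp t|^2,
\end{equation*}
which proves the inequality.

Suppose that $|\partial\Sigma|=4\pi m\,\Theta(\Sigma)$. As $\partial\Sigma$ is compact, both sides are finite, so the integral above vanishes. Since $z>0$ off the horizon, $\partial_t$ is everywhere tangent to $\Sigma$. The set $\Sigma$ is closed, hence $\Sigma=[0,\infty)\times\Gamma$ for a non-empty compact embedded curve $\Gamma\subset S^2$.

The normal derivative of $h$ vanishes along such a surface, so its mean curvature is $1/h$ times the geodesic curvature of $\Gamma$. Every component of $\Gamma$ is therefore a great circle. Any two great circles meet, so there is only one component. Thus $\Sigma$ is a plane through the origin, and $\Theta(\Sigma)=1$.
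\end{proof}

\end{document}
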